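\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}}

\begin{document}

\title{The second-order term of zero-dispersion channels with feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the second-order term of fixed-length feedback coding for the exotic discrete memoryless channels of Polyanskiy, Poor and Verd\'u, the exceptional class in the normal approximation. For every error probability $\varepsilon\in(0,1)$, the logarithm of the largest code size is
$nC+(27K\gamma_\varepsilon^2\,n/32)^{1/3}+O(n^{2/9}\log^5n)$.
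Here $K>0$ is the value of a single-letter quadratic program and $\gamma_\varepsilon$ is the $\varepsilon$-quantile of the gamma distribution with shape $2/3$. Both bounds come from an explicit solution of a Bellman equation. As a consequence, feedback strictly improves the second-order term of every exotic channel, although all its capacity-achieving inputs have the same information variance.
\end{abstract}

\textbf{MSC-classification}: 94A24, 93E20, 60G42

\section{Introduction}

Let $M(n,\varepsilon)$ be the largest number of messages that can be sent in $n$ uses of a discrete memoryless channel with average error probability at most $\varepsilon$. The normal approximation of Strassen \cite{St} (see also Hayashi \cite{Ha}) reads
\[
\log M(n,\varepsilon)=nC+\sqrt{nV_\varepsilon}\,\Phi^{-1}(\varepsilon)+O(\log n),
\]
where $C$ is the capacity, $V_\varepsilon$ the dispersion and $\Phi$ the standard normal distribution function. Polyanskiy, Poor and Verd\'u \cite{PPV} discovered that one class of channels must be excluded, and called these channels \emph{exotic}. An exotic channel has zero dispersion, but it has an unused input letter of positive information variance which meets the capacity condition with equality. For such channels and $\varepsilon>1/2$ they proved that $\log M(n,\varepsilon)\le nC+O(n^{1/3})$, and showed by an example that the order $n^{1/3}$ occurs. The same class is the exception in the third-order bound of Tomamichel and Tan \cite{TT}.

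Noiseless feedback leaves $C$ unchanged \cite{Sh56}, but Altu\u{g} and Wagner \cite{AW} found that it can improve the $\sqrt n$ term. Wagner, Shende and Altu\u{g} \cite{WSA} related this gain to a controlled diffusion. They showed that it occurs when the capacity-achieving inputs have different information variances, and does not occur when these inputs have a common positive variance. Mahmood and Wagner \cite{MW} obtained gains of the same order under cost constraints. These results concern the coefficient of $\sqrt n$. For exotic channels with feedback, to our knowledge, neither the order of the second term nor its coefficient was known.

We solve this problem for all exotic channels and all $\varepsilon\in(0,1)$. If $M_{\rm fb}(n,\varepsilon)$ denotes the largest size of a feedback code, then (Theorem \ref{main})
\begin{equation}\label{law}
\log M_{\rm fb}(n,\varepsilon)=nC+\Big(\frac{27Kn}{32}\Big)^{1/3}\gamma_\varepsilon^{2/3}+O(n^{2/9}\log^5 n),
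\end{equation}
where $K$ is defined in \eqref{K} and $\gamma_\varepsilon>0$ is determined by
\[
\frac1{\Gamma(2/3)}\int_0^{\gamma_\varepsilon}s^{-1/3}e^{-s}\,ds=\varepsilon .
\]
In particular, the $n^{1/3}$ term is positive however small the fixed error probability is, whereas without feedback it is absent for $\varepsilon\le1/2$. For all other channels of zero dispersion, $\log M_{\rm fb}(n,\varepsilon)-nC$ is bounded. Channels of positive dispersion are not treated here, and we do not claim that the remainder in \eqref{law} is optimal.

The mechanism is that the encoder can buy variance. Sending the unused letters with frequency of order $\theta$ creates variance of order $\theta$ and lowers the mutual information by an amount of order $\theta^2$. With feedback, $\theta$ can follow the amount of information still missing. The Bellman equation of this control problem has an explicit self-similar solution, which yields the coding scheme. The converse is harder, because the output distribution that should be tested against the code depends on the transmitted message. We round this distribution in such a way that the explicit solution remains a supersolution for every input letter. We then show that, with high probability, the rounded distribution belongs to a fixed list of size $\exp(o(n^{1/3}))$.

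Several ingredients are known. The description of feedback codes by controlled walks comes from \cite{WSA}, and the control of a diffusion coefficient in order to reach a half-line was studied by McNamara \cite{Mc}. Explicit barriers for Bellman equations were used to bound probabilities uniformly over adapted controls by Hu, Wang and Zheng \cite{HWZ} for It\^o processes, and by Armstrong and Zeitouni \cite{AZ} in discrete time. Finite families of output distributions are used in the converses of \cite{Ha,TT} and, with feedback, in \cite{FT}. Describing a parameter sequence by its switching times is a standard device of universal coding \cite{Wi}.

Section 2 fixes the notation and gives two non-asymptotic bounds. Section 3 introduces $K$, solves the Bellman equation and proves \eqref{law}. Section 4 compares codes with and without feedback and works out an example.

\section{Preliminaries}

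Let $W(y|x)$ be a channel with finite alphabets $\mathcal X$ and $\mathcal Y$, in which every output can be reached from some input. Logarithms are natural. We write $y^k=(y_1,\dots,y_k)$, and $PW$ for the output distribution of an input distribution $P$.

\begin{definition}
An $(n,M,\varepsilon)$ feedback code consists of maps $f_k:\{1,\dots,M\}\times\mathcal Y^{k-1}\to\mathcal X$, $k\le n$, and $\varphi:\mathcal Y^n\to\{1,\dots,M\}$ such that $\mathbb P(\varphi(Y^n)\ne J)\le\varepsilon$. Here the message $J$ is uniform, $X_k=f_k(J,Y^{k-1})$, and $Y_k$ has conditional law $W(\cdot|X_k)$ given $(J,Y^{k-1})$. The largest such $M$ is $M_{\rm fb}(n,\varepsilon)$. If the $f_k$ may depend only on the message, the largest $M$ is $M(n,\varepsilon)$.
\end{definition}

\begin{theorem}[{\cite[Section 4.5]{Ga}}]\label{cap}
There is a strictly positive distribution $q$ on $\mathcal Y$ such that $D(W(\cdot|x)\|q)\le C$ for all $x$, and such that $P$ achieves capacity if and only if $PW=q$ and $P$ is supported on
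\[
\mathcal X^*:=\{x: D(W(\cdot|x)\|q)=C\}.
\]
\end{theorem}

The following symbols are used throughout:
\begin{itemize}
\item $E_x$ and $E_q$: expectation in $y$ under $W(\cdot|x)$ and under $q$;
\item $\xi(x,y):=\log\frac{W(y|x)}{q(y)}-C$, defined when $W(y|x)>0$, and $B:=1+\max|\xi|$;
\item $v_x:=E_x\xi^2$, which is the information variance of $x$ when $x\in\mathcal X^*$;
\item $P_0$: a fixed capacity-achieving input distribution.
\end{itemize}
Thus $E_x\xi=0$ on $\mathcal X^*$ and $E_x\xi<0$ elsewhere.

The next two lemmas are variants of standard bounds (see \cite{Sh57} and \cite[Lemmas 14 and 15]{WSA}). We prove them in the form that we need.

\begin{lemma}\label{oneconv}
For every $(n,M,\varepsilon)$ feedback code, every finite nonempty set $\mathcal Q$ of distributions on $\mathcal Y^n$ and every real $s$,
\[
1-\varepsilon\le \mathbb P\Big(\prod_{k=1}^nW(Y_k|X_k)>e^s\max_{Q\in\mathcal Q}Q(Y^n)\Big)+\frac{|\mathcal Q|e^s}{M}.
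\]
\end{lemma}

\begin{proof}
The product is the conditional probability of $Y^n$ given $J$. Hence the probability that decoding is correct and the displayed event fails is at most
$M^{-1}\sum_j\sum_{y^n:\varphi(y^n)=j}e^s\sum_{Q\in\mathcal Q}Q(y^n)=|\mathcal Q|e^s/M$.
\end{proof}

\begin{lemma}\label{oneach}
For $k\le n$, let $P_k$ be an input distribution depending on $(x^{k-1},y^{k-1})$, with $P_kW>0$. Draw successively $X_k$ from $P_k$ and $Y_k$ from $W(\cdot|X_k)$, and put
\[
I_n=\sum_{k=1}^n\log\frac{W(Y_k|X_k)}{(P_kW)(Y_k)}.
\]
For every integer $M\ge1$ and every $s>0$ there is a feedback code with $M$ messages and error probability at most $\mathbb P(I_n\le\log M+2s)+2e^{-s}$. If the $P_k$ do not depend on the past, the code does not use feedback.
\end{lemma}

\begin{proof}
Generate the inputs from a vector $\omega$ of $n$ independent uniform variables, so that $X_k=x_k(\omega,Y^{k-1})$. Put $w(y^n|\omega)=\prod_kW(y_k|x_k(\omega,y^{k-1}))$. Its mean over $\omega$ is the law $Q$ of $Y^n$. Give each message $j$ an independent copy $\omega_j$, and decode to a message with $w(Y^n|\omega_j)>Me^sQ(Y^n)$, if there is one. By Markov's inequality, each wrong message passes this test with probability at most $e^{-s}/M$.

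Given $(X^{k-1},Y^{k-1})$, the law of $Y_k$ is $P_kW$. So $Q(Y^k)/\prod_{i\le k}(P_iW)(Y_i)$ is a martingale of mean one, and its final value exceeds $e^s$ with probability at most $e^{-s}$. Outside this event, the true message passes the test whenever $I_n>\log M+2s$. Some choice of $(\omega_j)$ is at least as good as the average.
\end{proof}

\section{Exotic channels with feedback}

Consider the following two conditions on $W$:
\begin{description}
\item[(H1)] $\sum_xP(x)v_x=0$ for every capacity-achieving $P$;
\item[(H2)] $v_x>0$ for some $x\in\mathcal X^*$.
\end{description}
The channel has \emph{zero dispersion} if (H1) holds, and it is \emph{exotic} if both hold. In this section $W$ is exotic, $\varepsilon\in(0,1)$ is fixed, and implied constants depend only on $W$ and $\varepsilon$. Define
\begin{equation}\label{K}
K:=\min\{E_qg^2:\ g:\mathcal Y\to\mathbb R,\ E_qg=0,\ E_xg\ge v_x\text{ for all }x\in\mathcal X^*\}.
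\end{equation}

\begin{lemma}\label{dual}
The minimum in \eqref{K} is attained, and $0<K<\infty$. Let $g$ be the minimizer. For all small $\theta\ge0$ there is a distribution $P_\theta$ on $\mathcal X^*$ such that
\begin{equation}\label{Ptheta}
P_\theta W=(1+\theta g)q,\qquad \sum_xP_\theta(x)v_x=K\theta .
\end{equation}
\end{lemma}

\begin{proof}
Maximize $\sum_xP(x)v_x$ over nonnegative vectors $P$ on $\mathcal X^*$ with $PW=q$. By Theorem \ref{cap} and (H1), this linear program has value $0$. Its dual minimizes $E_qg$ subject to $E_xg\ge v_x$ on $\mathcal X^*$, and also attains the value $0$. So the constraint set in \eqref{K} is a nonempty polyhedron, on which the positive definite form $E_qg^2$ attains its minimum. By (H2) the polyhedron does not contain $0$, and hence $K>0$.

Since the constraints are affine, there are Lagrange multipliers $\mu_x\ge0$, $x\in\mathcal X^*$, and $c\in\mathbb R$ with
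\[
q(y)g(y)=\sum_x\mu_xW(y|x)-cq(y),\qquad \mu_x(E_xg-v_x)=0.
\]
Summing the first identity over $y$ gives $c=\sum_x\mu_x$. Multiplying it by $g(y)$ and summing gives $K=\sum_x\mu_xv_x$, so that $c>0$. Now $P_\theta=(1-c\theta)P_0+\theta\mu$ satisfies \eqref{Ptheta} for $0\le\theta\le1/c$.
\end{proof}

\begin{remark}{\upshape
Equivalently, $K$ is the maximum of $(\sum_xP(x)v_x)^2/\chi^2(PW\|q)$ over distributions $P$ on $\mathcal X^*$ with $PW\ne q$. Indeed, $\sum_xP(x)v_x\le\sum_y(PW-q)(y)g(y)\le\sqrt{K\chi^2(PW\|q)}$, with equality for $P=P_\theta$.}
\end{remark}

The codes will be built from $P_\theta$. The converse uses the exponential tilts
\[
q_\theta:=qe^{\theta g-\Lambda(\theta)},\qquad \Lambda(\theta):=\log E_qe^{\theta g}=\tfrac12K\theta^2+O(\theta^3),
\]
and the corresponding increments
\[
\zeta_\theta(x,y):=\log\frac{W(y|x)}{q_\theta(y)}-C=\xi(x,y)-\theta g(y)+\Lambda(\theta).
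\]

\begin{lemma}\label{mom}
The following hold for all small $\theta\ge0$ and all $x\in\mathcal X$.
\begin{description}
\item[(i)] $E_x\zeta_\theta\le-\theta v_x+\Lambda(\theta)$.
\item[(ii)] If $w$ is a function on $\mathcal Y$ with $|w|\le a$, then $E_x(\xi+w)^2=v_x+O(av_x+a^2)$.
\item[(iii)] If $X\sim P_\theta$ and $Y\sim W(\cdot|X)$, then
\[
\mathbb E[\xi(X,Y)-\log(1+\theta g(Y))]=-\tfrac12K\theta^2+O(\theta^3).
\]
\end{description}
\end{lemma}

\begin{proof}
For $x\in\mathcal X^*$, (i) follows from $E_x\xi=0$ and $E_xg\ge v_x$. For the other letters it follows from $E_x\xi<0$ once $\theta$ is small. If $v_x=0$, then $E_x|\xi|=0$. As $\mathcal X$ is finite, this gives $E_x|\xi|=O(v_x)$, and (ii) follows. In (iii) we have $\mathbb E\xi=0$, and $E_q[(1+\theta g)\log(1+\theta g)]=\frac12K\theta^2+O(\theta^3)$.
\end{proof}

\subsection{An explicit solution of the Bellman equation}

Under $P_\theta$, one channel use changes the information density, centered by $C$, with mean about $-K\theta^2/2$ and variance about $K\theta$. This suggests that the best probability $u(t,z)$ of gaining $z>0$ in $t$ steps solves
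\begin{equation}\label{HJB}
\partial_tu=\frac K2\sup_{\theta\ge0}\{\theta\,\partial_z^2u+\theta^2\,\partial_zu\},\qquad u(t,0)=1,\quad u(0+,z)=0.
\end{equation}
This reasoning is only motivation. The proofs use nothing but the following explicit functions. For $t>0$ and $z\in\mathbb R$, set
\[
\ell(t)=\Big(\frac{27Kt}{32}\Big)^{1/3},\qquad
p(t,z)=\frac{\exp(-(z^+/\ell(t))^{3/2})}{\Gamma(5/3)\,\ell(t)},
\]
\[
u(t,z)=\int_z^\infty p(t,s)\,ds,\qquad \vartheta(t,z)=\sqrt{\frac{2z^+}{3Kt}} .
\]
Then $u\ge0$, and $u\ge1$ for $z\le0$. A change of variables shows that
\begin{equation}\label{quant}
u(t,\ell(t)\gamma_\eta^{2/3})=1-\eta\qquad(0<\eta<1).
\end{equation}
Differentiation gives $\partial_z\log p=-2\vartheta$ for all $z$. For $z\ge0$ it also gives
\begin{equation}\label{der}
\partial_tu=\frac{zp}{3t}=\frac K2\vartheta^2p,\qquad \partial_t\log p=-\frac1{3t}+K\vartheta^3 .
\end{equation}
The expression in braces in \eqref{HJB} equals $p\,(\vartheta^2-(\theta-\vartheta)^2)$. So $u$ solves \eqref{HJB}, and $\vartheta$ is the maximizer. We need a one-step form of this fact.

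\begin{lemma}\label{taylor}
Let $t\ge1$, $z\ge0$ and $|h|\le B$, and suppose that $\vartheta=\vartheta(t,z)\le1$. Then
\[
\frac{u(t,z-h)-u(t+1,z)}{p(t,z)}=h+\vartheta h^2-\frac K2\vartheta^2+O\big((h^2+\vartheta^2)(\vartheta^2+t^{-1/2})\big).
\]
\end{lemma}

\begin{proof}
We have $|\vartheta(t,z-r)-\vartheta|\le\sqrt{2|r|/(3Kt)}$ for all real $r$. Hence, for $|s|\le B$,
\[
\frac{p(t,z-s)}{p(t,z)}=\exp\Big(2\int_0^s\vartheta(t,z-r)\,dr\Big)=1+2\vartheta s+O\big(|s|(\vartheta^2+t^{-1/2})\big).
\]
Integrating from $0$ to $h$ yields
\[
u(t,z-h)-u(t,z)=p(t,z)\big[h+\vartheta h^2+O(h^2(\vartheta^2+t^{-1/2}))\big].
\]
By \eqref{der},
\[
u(t+1,z)-u(t,z)=\int_t^{t+1}\frac{z\,p(s,z)}{3s}\,ds=\frac K2\vartheta^2p(t,z)\big(1+O(t^{-1}+\vartheta^3)\big).
\]
Subtracting the two identities proves the lemma.
\end{proof}

For the rest of the section $n$ is large, and
\[
L=\log n,\quad m=\lceil n^{2/3}\rceil,\quad b=n^{1/3}L,\quad \Delta=n^{2/9},\quad t_k=n-k+m\quad(0\le k\le n).
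\]
These parameters satisfy
\begin{equation}\label{par}
\sum_{k=1}^n\frac1{t_k}\le L,\qquad \frac b{t_k}\le Lt_k^{-1/2}\le Ln^{-1/3},\qquad L\sqrt b=o(\Delta).
\end{equation}

\subsection{The converse bound}

Fix an $(n,M,\varepsilon)$ feedback code and a number $z\in(0,b)$. Let $\mathcal F_k=\sigma(J,Y^k)$, so that $X_k$ is $\mathcal F_{k-1}$-measurable. We define recursively a deficit $Z_k$, an integer level $R_k$ and a predictable parameter $\theta_k$. Put $Z_0=z$, $R_0=\lfloor z/\Delta\rfloor$ and
\[
Z_k=Z_{k-1}-h_k,\qquad \tau=n\wedge\min\{k:Z_k\notin(0,b)\}.
\]
For $1\le k\le\tau$ let
\[
\theta_k=\vartheta\big(t_k,\Delta(R_{k-1}+2)\big),\qquad h_k=\zeta_{\theta_k}(X_k,Y_k)-\frac{2\Delta}{t_k},
\]
\[
R_k=\begin{cases}
R_{k-1}+1,&\text{if }Z_k\ge\Delta(R_{k-1}+1),\\
R_{k-1}-1,&\text{if }Z_k\le\Delta(R_{k-1}-1),\\
R_{k-1},&\text{otherwise.}
\end{cases}
\]
For $\tau<k\le n$ let $\theta_k=n^{-1/3}$ and $h_k=\zeta_{\theta_k}(X_k,Y_k)$.

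Since $B\le\Delta/2$ for large $n$, induction on $k\le\tau$ gives
\begin{equation}\label{track}
\theta_k^2=O(b/t_k),\qquad |h_k|\le B,\qquad |Z_k-\Delta R_k|<\Delta .
\end{equation}
Moreover, $|Z_k-\Delta R_k|\le B$ whenever $R_k\ne R_{k-1}$. All estimates below are uniform in the code and in $z$.

\begin{lemma}\label{super}
We have $\mathbb P(Z_n\le0)\le u(t_0,z)+O(1/n)$.
\end{lemma}

\begin{proof}
We first show that $u(t_{k\wedge\tau},Z_{k\wedge\tau})$ is a supermartingale. Condition on $\mathcal F_{k-1}$, on the event $\{k\le\tau\}$, and write $t=t_k$, $x=X_k$, $\theta=\theta_k$, $h=h_k$ and $\vartheta=\vartheta(t,Z_{k-1})$. By \eqref{track}, the number $\Delta(R_{k-1}+2)-Z_{k-1}$ lies between $\Delta$ and $3\Delta$. Therefore
\begin{equation}\label{gap}
\frac{\Delta}{3t}\le\frac K2(\theta^2-\vartheta^2)\le\frac\Delta t,\qquad
\theta-\vartheta\ge\frac{\theta^2-\vartheta^2}{2\theta}\ge\frac{c_1\Delta}{\sqrt{bt}}
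\end{equation}
for a constant $c_1>0$. In particular $\Delta/t=O(\theta^2)$, and so $h=\xi+O(\theta)$. Lemma \ref{mom} gives
\[
E_xh\le-\theta v_x+\frac K2\theta^2-\frac{2\Delta}t+O(\theta^3),\qquad E_xh^2=v_x+O(\theta v_x+\theta^2).
\]
Also $\vartheta^2\le\theta^2=O(Lt^{-1/2})$ by \eqref{par} and \eqref{track}. By Lemma \ref{taylor}, the conditional mean of $u(t_k,Z_k)-u(t_{k-1},Z_{k-1})$, divided by $p(t,Z_{k-1})$, is at most
\begin{align*}
&-(\theta-\vartheta)v_x+\frac K2(\theta^2-\vartheta^2)-\frac{2\Delta}t+O\big((v_x+\theta)Lt^{-1/2}\big)\\
&\qquad\le-\frac{v_x}{\sqrt{bt}}\big(c_1\Delta-O(L\sqrt b)\big)-\frac1t\big(\Delta-O(L\sqrt b)\big).
\end{align*}
Here we used \eqref{gap} and $\theta=O(\sqrt{b/t})$. The last expression is negative by \eqref{par}, which proves the supermartingale property. It follows that
\[
\mathbb P(Z_\tau\le0)\le\mathbb E\,u(t_\tau,Z_\tau)\le u(t_0,z).
\]

After time $\tau$ we have $\theta=n^{-1/3}$. The inequality $e^s\le1+s+\frac23s^2$, valid for small $|s|$, and Lemma \ref{mom} show that, for every $x$,
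\[
E_xe^{\theta\zeta_\theta}\le1-\theta^2v_x+\tfrac23\theta^2v_x+O(\theta^3)\le1+O(1/n).
\]
Hence $\mathbb E[e^{\theta(Z_\tau-Z_n)}\mid\mathcal F_\tau]=O(1)$, and
$\mathbb P(Z_\tau\ge b,\ Z_n\le0)=O(e^{-\theta b})=O(1/n)$.
Finally, if $Z_\tau\in(0,b)$, then $\tau=n$ and $Z_n>0$.
\end{proof}

The sequence $(\theta_k)$ depends on the message. The next lemma shows that this costs little in Lemma \ref{oneconv}.

\begin{lemma}\label{list}
There is a nonrandom set $\Theta\subset[0,\infty)^n$ such that $\log|\Theta|=O(n^{2/9}L^5)$ and $\mathbb P((\theta_1,\dots,\theta_n)\notin\Theta)\le1/n$.
\end{lemma}

\begin{proof}
For $k\le\tau$, let $N_k$ be the number of $i\le k$ with $R_i\ne R_{i-1}$, and set
$\Psi_k=Z_k^2-(Z_k-\Delta R_k)^2$. Then $|\Psi_k|=O(b^2)$ and
\begin{align*}
\Psi_k-\Psi_{k-1}&=-2\Delta R_{k-1}h_k+(Z_k-\Delta R_{k-1})^2-(Z_k-\Delta R_k)^2\\
&\ge-2\Delta R_{k-1}h_k+\tfrac12\Delta^2(N_k-N_{k-1}).
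\end{align*}
Indeed, the difference of squares is $0$ if the level does not change, and is at least $\Delta^2-B^2$ if it does.

On $\{k\le\tau\}$ we have $0\le\Delta R_{k-1}\le2b$ by \eqref{track}. Also $\mathbb E[h_k\mid\mathcal F_{k-1}]\le\Lambda(\theta_k)=O(b/t_k)$ by Lemma \ref{mom}(i). Summing over $\sigma<k\le\tau$, we obtain for every stopping time $\sigma\le\tau$
\[
\mathbb E[N_\tau-N_\sigma\mid\mathcal F_\sigma]\le A/2,
\]
where $A=O(b^2L/\Delta^2)=O(n^{2/9}L^3)$ is a nonrandom positive integer. Apply Markov's inequality at time $0$ and at the times of the $A$-th, $2A$-th, \dots\ changes of level. This gives $\mathbb P(N_\tau\ge jA)\le2^{-j}$ for all $j\ge1$. With $A'=\lceil2L\rceil A$ we get $\mathbb P(N_\tau\ge A')\le1/n$.

The sequence $(\theta_k)$ is determined by $\tau$ together with the times and signs of the changes of level. On $\{N_\tau<A'\}$ it therefore takes at most $n(2n+1)^{A'}$ values. Let $\Theta$ be the set of these values.
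\end{proof}

\begin{theorem}\label{conv}
Under \emph{(H1)} and \emph{(H2)},
\[
\log M_{\rm fb}(n,\varepsilon)\le nC+\ell(n)\gamma_\varepsilon^{2/3}+O(n^{2/9}\log^5n).
\]
\end{theorem}

\begin{proof}
Choose $z$ with $u(t_0,z)=1-\varepsilon-n^{-1/3}$. The map $\eta\mapsto\gamma_\eta$ is smooth on $(0,1)$, and $t_0=n(1+O(n^{-1/3}))$. So \eqref{quant} gives $z=\ell(n)\gamma_\varepsilon^{2/3}+O(1)$, and $z\in(0,b)$ for large $n$.

Let $\mathcal Q$ consist of the product distributions $q_{\theta_1}\times\dots\times q_{\theta_n}$ with $(\theta_k)\in\Theta$. On $\{Z_n>0\}$,
\[
\sum_{k=1}^n\log\frac{W(Y_k|X_k)}{q_{\theta_k}(Y_k)}=nC+z-Z_n+\sum_{k=1}^\tau\frac{2\Delta}{t_k}\le nC+z+2\Delta L=:s.
\]
Lemmas \ref{oneconv}, \ref{super} and \ref{list} now give
\[
1-\varepsilon\le1-\varepsilon-n^{-1/3}+O(1/n)+|\Theta|e^s/M.
\]
Hence $M\le2n^{1/3}|\Theta|e^s$ for large $n$, as required.
\end{proof}

\subsection{Optimal codes}

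The converse bound is attained by choosing the inputs according to the maximizer $\vartheta$.

\begin{theorem}\label{main}
Under \emph{(H1)} and \emph{(H2)}, for every $\varepsilon\in(0,1)$,
\[
\log M_{\rm fb}(n,\varepsilon)=nC+\Big(\frac{27Kn}{32}\Big)^{1/3}\gamma_\varepsilon^{2/3}+O(n^{2/9}\log^5n).
\]
\end{theorem}

\begin{proof}
By Theorem \ref{conv}, only the lower bound remains. Choose $z$ with $u(t_0,z)=1-\varepsilon+n^{-1/9}$. By \eqref{quant}, $z=\ell(n)\gamma_\varepsilon^{2/3}+O(n^{2/9})$.

We define the distributions in Lemma \ref{oneach} through a new deficit process. Put $Z_0=z$ and $\tau=n\wedge\min\{k:Z_k\notin(0,b)\}$. For $k\le\tau$, draw $X_k$ from $P_{\theta_k}$, where now $\theta_k=\vartheta(t_k,Z_{k-1})$, and set
\[
Z_k=Z_{k-1}-h_k,\qquad h_k=\xi(X_k,Y_k)-\log(1+\theta_kg(Y_k))+\frac\Delta{t_k}.
\]
After time $\tau$, and on histories of probability zero, use $P_0$. Since $\theta_k^2=O(b/t_k)=o(1)$, the distributions $P_{\theta_k}$ are defined and $|h_k|\le B$. By (H1), $\xi=0$ almost surely under $P_0$. Hence \eqref{Ptheta} gives
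\begin{equation}\label{In}
I_n=nC+z-Z_\tau-\sum_{k=1}^\tau\frac\Delta{t_k}\ge nC+z-Z_\tau-\Delta L.
\end{equation}

Condition on $(X^{k-1},Y^{k-1})$, on the event $\{k\le\tau\}$, and write $t=t_k$, $\theta=\theta_k$, $h=h_k$ and $\delta=\Delta/t$. By Lemma \ref{mom} and \eqref{Ptheta}, the conditional moments of $h$ are
\[
\mathbb Eh=-\frac K2\theta^2+\delta+O(\theta^3),\qquad \mathbb Eh^2=K\theta+O(\theta^2+\delta^2).
\]
The terms of order $\theta^2$ cancel in Lemma \ref{taylor}. So the conditional mean of $u(t_k,Z_k)-u(t_{k-1},Z_{k-1})$, divided by $p(t,Z_{k-1})$, equals
\[
\delta+O\big(\theta(\theta^2+t^{-1/2})+\delta^2\big)=\delta+O\big(L\sqrt b/t+\delta^2\big).
\]
This is positive by \eqref{par}. Consequently $u(t_0,z)\le\mathbb E\,u(t_\tau,Z_\tau)$.

We always have $Z_\tau\ge-B$, and thus
\[
u(t_\tau,Z_\tau)\le1+Bp(m,0)=1+O(n^{-2/9}).
\]
If $Z_\tau\ge\Delta L$, then $Z_\tau\ge b$ or $\tau=n$. In both cases $Z_\tau/\ell(t_\tau)\ge c_2L$ for a constant $c_2>0$, and so $u(t_\tau,Z_\tau)=O(1/n)$. It follows that
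\[
\mathbb P(Z_\tau<\Delta L)\ge u(t_0,z)-O(n^{-2/9})=1-\varepsilon+n^{-1/9}-O(n^{-2/9}).
\]
Take $s=L$ and $M=\lfloor\exp(nC+z-2\Delta L-2L)\rfloor$ in Lemma \ref{oneach}. By \eqref{In}, the resulting code has error probability at most $\varepsilon-\frac12n^{-1/9}$ for large $n$. Its size satisfies
$\log M\ge nC+\ell(n)\gamma_\varepsilon^{2/3}-O(n^{2/9}L)$.
\end{proof}

\begin{remark}{\upshape
Theorem \ref{main} also holds for the maximal error probability. By Markov's inequality, a fraction at least $\frac12n^{-1/9}$ of the messages of the code just constructed have error probability at most $\varepsilon$. Deleting the others changes $\log M$ by $O(\log n)$.}
\end{remark}

\section{The gain from feedback}

We now compare $M_{\rm fb}(n,\varepsilon)$ with $M(n,\varepsilon)$ for all channels of zero dispersion. The channels which are not exotic are elementary. Without feedback, the following upper bound is contained in \cite{TT}.

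\begin{proposition}\label{plain}
If \emph{(H1)} holds and \emph{(H2)} fails, then $\log M(n,\varepsilon)$ and $\log M_{\rm fb}(n,\varepsilon)$ both equal $nC+O(1)$.
\end{proposition}

\begin{proof}
If $P_0$ is used at every step in Lemma \ref{oneach}, then $I_n=nC$. Taking $s=\log(2/\varepsilon)$ gives $\log M(n,\varepsilon)\ge nC-O(1)$.

For the converse, note that $\xi=0$ almost surely for $x\in\mathcal X^*$, while $E_x\xi<0$ for the other letters. So there is $\lambda>0$ with $E_xe^{\lambda\xi}\le1$ for all $x$. Every feedback code therefore satisfies $\mathbb P(\sum_k\xi(X_k,Y_k)>a)\le e^{-\lambda a}$. Choose $a$ with $e^{-\lambda a}=(1-\varepsilon)/2$, and apply Lemma \ref{oneconv} with $\mathcal Q=\{q^n\}$ and $s=nC+a$.
\end{proof}

For exotic channels the comparison requires the constant in the $n^{1/3}$ bound of \cite{PPV}.

\begin{proposition}\label{nofb}
Assume \emph{(H1)} and \emph{(H2)}, and put $\beta=\max\{\Phi^{-1}(\varepsilon),0\}$. Then
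\[
\log M(n,\varepsilon)=nC+\Big(\frac{27Kn}{32}\Big)^{1/3}\Big(\frac{\beta^2}2\Big)^{2/3}+o(n^{1/3}).
\]
\end{proposition}

\begin{proof}
For $r>0$ let
\[
\psi(r)=\min_{w>0}\frac{r+w^2/(2K)}{\sqrt w}.
\]
The minimum is attained at $w^2=2Kr/3$, and $\psi(r)^2/2=(r/\ell(1))^{3/2}$. So it suffices to show that $\log M(n,\varepsilon)-nC$ is at most $rn^{1/3}+O(\log n)$ if $\psi(r)>\beta$, and at least $rn^{1/3}$ for large $n$ if $\psi(r)<\beta$. When $\beta=0$, the lower bound $nC-O(1)$ follows as in Proposition \ref{plain}.

Fix $r$ with $\psi(r)>\beta$. For a codeword $x^n$ put
\[
V=\sum_kv_{x_k},\qquad \theta=\min\Big\{\frac V{Kn},\ n^{-1/3}\log n\Big\},\qquad S=\sum_k\zeta_\theta(x_k,Y_k).
\]
The summands of $S$ are independent and bounded. Since $Kn\theta\le V$, Lemma \ref{mom} gives
\[
a:=rn^{1/3}-\mathbb ES\ge rn^{1/3}+\tfrac12\theta V-O(\log^3n),\qquad
\sigma^2:=\operatorname{Var}S\le(1+o(1))V.
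\]
If $\sigma\le n^{2/9}$, then $\mathbb P(S>rn^{1/3})=o(1)$ by Chebyshev's inequality. Otherwise, the Berry--Esseen theorem gives $\mathbb P(S>rn^{1/3})\le1-\Phi(a/\sigma)+o(1)$. When $\theta=V/(Kn)$, taking $w=Vn^{-2/3}$ shows that $a/\sigma\ge(1-o(1))\psi(r)$. When $\theta=n^{-1/3}\log n$, we have $V\ge Kn^{2/3}\log n$, and so $a/\sigma\ge\theta\sqrt V/3\to\infty$. Thus, uniformly in $x^n$,
\[
\mathbb P(S>rn^{1/3})\le1-\Phi(\psi(r))+o(1),\qquad\text{where }\Phi(\psi(r))>\varepsilon .
\]
The parameter $\theta$ depends only on the type of $x^n$. We apply Lemma \ref{oneconv} to the at most $(n+1)^{|\mathcal X|}$ distributions $q_\theta^n$, and obtain $\log M(n,\varepsilon)\le nC+rn^{1/3}+O(\log n)$.

Now fix $r$ with $\psi(r)<\beta$, and let $w$ be the minimizer above. In Lemma \ref{oneach}, use $P_\theta$ with $\theta=wn^{-1/3}/K$ at every step. By Lemma \ref{mom}, \eqref{Ptheta} and Lindeberg's theorem, $n^{-1/3}(I_n-nC)$ converges in law to a normal variable with mean $-w^2/(2K)$ and variance $w$. With $M=\lceil\exp(nC+rn^{1/3})\rceil$ and $s=\log n$, the error bound tends to $\Phi(\psi(r))<\varepsilon$.
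\end{proof}

\begin{corollary}
Let $W$ have zero dispersion and let $\varepsilon\in(0,1)$. Then
\[
\lim_{n\to\infty}n^{-1/3}\log\frac{M_{\rm fb}(n,\varepsilon)}{M(n,\varepsilon)}
\]
exists, and it is positive if and only if $W$ is exotic.
\end{corollary}

\begin{proof}
By Theorem \ref{main} and Propositions \ref{plain} and \ref{nofb}, it suffices to check that $\gamma_\varepsilon>\beta^2/2$. If $N$ is standard normal, then $N^2/2$ has the gamma distribution with shape $1/2$, which is stochastically smaller than the one with shape $2/3$. Hence
\[
1-\varepsilon\ge\mathbb P(N^2/2>\gamma_\varepsilon)>1-\Phi(\sqrt{2\gamma_\varepsilon}),
\]
that is, $\Phi^{-1}(\varepsilon)<\sqrt{2\gamma_\varepsilon}$.
\end{proof}

\begin{example}{\upshape
Consider the channel with three inputs and three outputs given by
\[
W=\begin{pmatrix}1&0&0\\0&1/2&1/2\\1-a&a&0\end{pmatrix},
\]
where $a\approx0.7729$ is the root in $(0,1)$ of $-a\log a-(1-a)\log(1-a)=a\log2$. The input $P_0=(\frac12,\frac12,0)$ produces the output $q=(\frac12,\frac14,\frac14)$, and every row has divergence $\log2$ from $q$. So $C=\log2$. As $W$ is invertible, $P_0$ is the only capacity-achieving input. We have
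\[
v_1=v_2=0,\qquad v_3=a(1-a)\log^2\frac{2a}{1-a}>0,
\]
and hence $W$ is exotic. The constraints in \eqref{K} force $g=(0,c,-c)$ with $ac\ge v_3$. Therefore $K=v_3^2/(2a^2)\approx0.349$.

At $\varepsilon=1/2$ we have $\gamma_\varepsilon\approx0.377$. The coefficient of $n^{1/3}$ is then about $0.35$ with feedback and $0$ without it. Deleting the third letter would leave a noiseless binary channel, for which $M_{\rm fb}(n,\varepsilon)\le2^n/(1-\varepsilon)$. So the whole $n^{1/3}$ gain comes from a letter that the capacity-achieving input never uses.}
\end{example}

\begin{thebibliography}{99}

\bibitem{AW} Y. Altu\u{g} and A. B. Wagner, Feedback can improve the second-order coding performance in discrete memoryless channels, Proc. IEEE Int. Symp. Inf. Theory, 2014.

\bibitem{AZ} S. N. Armstrong and O. Zeitouni, Local asymptotics for controlled martingales, Ann. Appl. Probab. 26 (2016).

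\bibitem{FT} S. L. Fong and V. Y. F. Tan, A tight upper bound on the second-order coding rate of the parallel Gaussian channel with feedback, IEEE Trans. Inf. Theory 63 (2017), arXiv:1703.05932.

\bibitem{Ga} R. G. Gallager, Information Theory and Reliable Communication, Wiley, 1968.

\bibitem{Ha} M. Hayashi, Information spectrum approach to second-order coding rate in channel coding, IEEE Trans. Inf. Theory 55 (2009).

\bibitem{HWZ} M. Hu, F. Wang and G. Zheng, Quasi-continuous random variables and processes under the $G$-expectation framework, Stochastic Process. Appl. 126 (2016).

\bibitem{MW} A. Mahmood and A. B. Wagner, Channel coding with mean and variance cost constraints, arXiv:2401.16417.

\bibitem{Mc} J. M. McNamara, Optimal control of the diffusion coefficient of a simple diffusion process, Math. Oper. Res. 8 (1983).

\bibitem{PPV} Y. Polyanskiy, H. V. Poor and S. Verd\'u, Channel coding rate in the finite blocklength regime, IEEE Trans. Inf. Theory 56 (2010).

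\bibitem{Sh56} C. E. Shannon, The zero error capacity of a noisy channel, IRE Trans. Inf. Theory 2 (1956).

\bibitem{Sh57} C. E. Shannon, Certain results in coding theory for noisy channels, Information and Control 1 (1957).

\bibitem{St} V. Strassen, Asymptotische Absch\"atzungen in Shannons Informationstheorie, Trans. Third Prague Conf. Inf. Theory, 1962.

\bibitem{TT} M. Tomamichel and V. Y. F. Tan, A tight upper bound for the third-order asymptotics for most discrete memoryless channels, IEEE Trans. Inf. Theory 59 (2013).

\bibitem{WSA} A. B. Wagner, N. V. Shende and Y. Altu\u{g}, A new method for employing feedback to improve coding performance, IEEE Trans. Inf. Theory 66 (2020), arXiv:1908.11428.

\bibitem{Wi} F. M. J. Willems, Coding for a binary independent piecewise-identically-distributed source, IEEE Trans. Inf. Theory 42 (1996).

\end{thebibliography}

\end{document}
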